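\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\br}[1]{\left\langle #1\right\rangle}

\title{\bf The Poincar\'e and BMS flux-balance laws in every dimension:\\ a closed multipole expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Comp\`ere, Oliveri and Seraj expanded the Poincar\'e and BMS flux-balance laws of four-dimensional General Relativity in radiative multipoles. We obtain this expansion in every spacetime dimension $d+1\geq 4$, where the radiation carries mass, current and Weyl multipoles. The result covers supermomenta, super-angular momenta and super-center-of-mass charges of arbitrary rank. It holds at each retarded time and is exact in Newton's constant. All couplings are given in closed form, and so are the soft terms. The center-of-mass flux contains a mass-current term proportional to $d-3$, which has no four-dimensional counterpart. In four dimensions, our formulae correct several published coefficients of the proper super-Lorentz fluxes. As applications, we extend Fitchett's recoil formula to any dimension and compute the BMS charges of a boosted and displaced Myers--Perry black hole.
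\end{abstract}

\tableofcontents

\section{Introduction and outline}

Since the work of Bondi, van der Burg, Metzner and Sachs \cite{BMS}, it has been known that the radiation reaching null infinity fixes the rate at which an isolated system loses its charges. In practice these rates are used in multipolar form. Thorne \cite{Thorne} collected the expansions of the energy, momentum and angular momentum fluxes. Nichols \cite{Nichols} expanded the fluxes behind the spin and center-of-mass memories in spherical harmonics, and Blanchet and Faye \cite{BF} gave a multipole series for the center of mass. Comp\`ere, Oliveri and Seraj \cite{COS} then treated all Poincar\'e and extended BMS charges together, in terms of symmetric tracefree (STF) radiative moments and without time averaging. Later work connected these laws to the post-Minkowskian expansion \cite{BCFOS} and to higher memory effects \cite{SGN}. All these results are four-dimensional.

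Other dimensions matter for two reasons. Black hole collisions are studied there, and current post-Newtonian computations are carried out in $d$ spatial dimensions before the limit $d\to3$ is taken \cite{HFB,ALY,BFST}. A third tower of ``Weyl'' multipoles then appears, and the duality between mass and current moments is lost. The source moments are known \cite{HFB,ALY}, but much less is known about the fluxes. The energy flux is available for all multipoles \cite{energy}. The angular momentum flux has been worked out at quadrupolar order \cite{Chu}, and the momentum flux for the axisymmetric waves of radial infall \cite{BCK}. Tanabe, Shiromizu and Kinoshita \cite{TSK} derived the nonlinear balance laws for energy-momentum and angular momentum in terms of the shear. Higher-dimensional BMS charges and memories are studied in \cite{higherBMS}. To our knowledge, neither the general momentum and center-of-mass fluxes nor the proper BMS fluxes have been expanded in multipoles for $d>3$.

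Our first objective is to write the complete set of flux-balance laws for all $d\geq3$. Their quadratic terms turn out to have the same form in every dimension.

Our second and main objective is to expand them exactly in the three towers of multipoles. The result consists of Eqs.~\eqref{soft}, \eqref{Ptot}--\eqref{A}, \eqref{Jtot}--\eqref{B} and \eqref{Gtot}. It contains the expansion of \cite{COS} as the case $d=3$. We integrate by parts with the Laplacian eigenvalues before any angular integral is performed. This replaces the long sums of combinatorial factors in \cite{COS} by polynomials of low degree in these eigenvalues, and it reveals some errors in the proper super-Lorentz fluxes given there.

Our third objective is to apply the laws to binaries, through their recoil and through the charges of their initial and final states.

Section~\ref{s:bondi} recalls the Bondi expansion and Section~\ref{s:laws} states the balance laws. Section~\ref{s:mult} contains their multipole expansion and the comparison with four dimensions. Binaries are treated in Section~\ref{s:bin}, and Section~\ref{s:ccl} concludes. The derivations are completed in Appendices~\ref{a:evol}, \ref{a:hard} and \ref{a:soft}.

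\paragraph{Notations and conventions}
We set $c=1$. Spacetime has dimension $d+1$, and the celestial sphere has dimension $\nu\equiv d-1$. Its unit metric is $\gamma_{AB}$, with derivative $D_A$, Laplacian $\Delta=D^AD_A$ and area $A_\nu$. The average over it is $\oint$. Indices $i,j,a,b,\dots$ are Cartesian in $\mathbb R^d$, and $n_i$ is the unit radial vector. Angular brackets on indices denote the STF part, a centered dot a full contraction, and an overdot $\p_u$. We use
\begin{equation}
\kappa\equiv\frac{A_\nu}{32\pi G},\qquad \lambda_\ell\equiv\ell(\ell+\nu-1),\qquad \mu_\ell\equiv\lambda_\ell-\nu=(\ell-1)(\ell+\nu).
\end{equation}
For $d=3$, $\kappa=1/8G$. The curl of a vector is $\omega^Y_{AB}\equiv D_AY_B-D_BY_A$.

\section{Brief review of the Bondi expansion}\label{s:bondi}

We consider vacuum metrics in Bondi gauge,
\begin{equation}
ds^2=-e^{2\beta}(F\,du^2+2\,du\,dr)+r^2h_{AB}(dx^A-X^Adu)(dx^B-X^Bdu),
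\end{equation}
where $h=\gamma\,e^{H}$ and $H_{AB}$ is symmetric and tracefree. As in \cite{TSK}, we assume smooth expansions that can be differentiated term by term,
\begin{equation}
H=\sum_{p\geq\nu/2}\frac{H^{(p)}}{r^p},\qquad F=1+\sum_{p\geq\nu/2}\frac{F^{(p)}}{r^p},\qquad X=\sum_{p\geq\nu/2}\frac{X^{(p)}}{r^{p+1}},\qquad \beta=O(r^{-\nu}).
\end{equation}
Here $p$ is an integer for even $\nu$, and $2p$ is an integer for odd $\nu$. Coefficients with $p<\nu/2$ are zero. The \emph{shear} is $C_{AB}\equiv H^{(\nu/2)}_{AB}$.

We need the following consequences of Einstein's equations. They are Eqs.~(12), (14), (16), (17) and (20) of \cite{TSK}, whose $A,B,C^I$ are our $F,2\beta,-X^A$:
\begin{subequations}\label{radial}
\begin{align}
\beta&=-\tfrac1{32}\,C\cdot C\;r^{-\nu}+o(r^{-\nu}),\\
X^{(p)}_A&=-\frac{p}{(p+1)(\nu-p)}D^BH^{(p)}_{AB}\qquad(p<\nu),\label{Xp}\\
F^{(p)}&=-\frac{p-1}{(p+1)(\nu-p)(\nu-p-1)}D^AD^BH^{(p)}_{AB}\qquad(p<\nu-1),\\
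0&=(\nu-2)\,D\cdot X^{(\nu-1)},\label{divX}
\end{align}
\end{subequations}
and, for $p<\nu-1$,
\begin{equation}\label{rec}
(2p+2-\nu)\dot H^{(p+1)}_{AB}=\big[p(\nu-p-1)+2-\Delta\big]H^{(p)}_{AB}+2D_{\langle A}D^CH^{(p)}_{B\rangle C}+2(\nu-p-1)D_{\langle A}X^{(p)}_{B\rangle}.
\end{equation}

For $d>3$ these fall-off conditions are preserved only by the Poincar\'e group \cite{TSK}. The higher moments of the Bondi aspects nevertheless obey balance laws, as the super-Lorentz charges do in four dimensions. We call them BMS charges, and we make no use of an extended phase space.

\section{The BMS flux-balance laws}\label{s:laws}

We define the mass and angular momentum aspects by
\begin{align}
m&\equiv-2\nu\kappa\,F^{(\nu-1)},\\
N_A&\equiv2\kappa\Big[-d\,X^{(\nu)}_A-D^BH^{(\nu)}_{AB}+C_{AB}D_CC^{BC}+\tfrac1{16}\p_A(C\cdot C)\Big].
\end{align}
For $d=3$, $2N_A$ is the aspect adopted in \cite{COS} (their prescription $\alpha=\beta=1$), without the terms explicitly proportional to $u$. We show in Appendix~\ref{a:evol} that
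\begin{equation}\label{evol}
\boxed{\;\dot m=\cS-\kappa\,\dot C\cdot\dot C,\qquad \dot N_A=\frac1\nu\,\p_Am+\cS_A+\kappa\,\mathcal H_A(\dot C,C).\;}
\end{equation}
The first equation is Eq.~(40) of \cite{TSK}, where the second is given in contraction with rotations. The \emph{hard} operator is the one used in four dimensions \cite{COS},
\begin{equation}
\mathcal H_A(\dot C,C)=\tfrac12\p_A(\dot C\cdot C)-\dot C^{BC}D_AC_{BC}+D_B\big(\dot C^{BC}C_{AC}-C^{BC}\dot C_{AC}\big).
\end{equation}
The \emph{soft} terms are linear in the metric coefficients:
\begin{subequations}\label{softdef}
\begin{align}
\cS&=-4\kappa\,D\cdot\dot X^{(\nu-1)}-\kappa\,\frac{\nu-3}{\nu-1}(\Delta-\nu+2)D^AD^BH^{(\nu-2)}_{AB},\\
\cS_A&=2\kappa\big[(\Delta-1)X^{(\nu-1)}_A-D_AD\cdot X^{(\nu-1)}\big].
\end{align}
\end{subequations}
By \eqref{divX}, $D^A\cS_A=2\kappa(\nu-2)D\cdot X^{(\nu-1)}=0$.

Let $T$ and $\Psi$ be functions on the sphere and $Y^A$ a divergence-free vector. The supermomentum, super-angular momentum and comoving super-center-of-mass are
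\begin{equation}
\mathcal P_T\equiv\oint Tm,\qquad \mathcal J_Y\equiv-\oint Y^AN_A,\qquad \mathcal G_\Psi\equiv\oint D^A\Psi\,N_A .
\end{equation}
Integrating \eqref{evol} by parts gives
\begin{subequations}\label{laws}
\begin{align}
\dot{\mathcal P}_T-\oint T\cS&=-\kappa\,\cA_T(\dot C,\dot C),\\
\dot{\mathcal J}_Y+\oint Y^A\cS_A&=\kappa\,\cB_Y(\dot C,C),\\
\dot{\mathcal G}_\Psi-\mathcal P_{-\Delta\Psi/\nu}&=\frac\kappa2\oint\Psi\,\big(\dot C\cdot\Delta C-C\cdot\Delta\dot C\big).\label{lawG}
\end{align}
\end{subequations}
Here we have introduced
\begin{gather}
\cA_T(C,C')\equiv\oint T\,C\cdot C',\qquad \cB_Y(C,C')\equiv\oint C\cdot\cD_YC',\\
(\cD_YC)_{AB}\equiv Y^CD_CC_{AB}+\omega^{Y}{}_{(A}{}^{C}\,C_{B)C}.
\end{gather}
The form $\cA_T$ is symmetric and $\cB_Y$ is antisymmetric. To obtain \eqref{lawG}, note that the last term of $\mathcal H_A$ is divergence-free. The first two terms equal $\frac12(C\cdot D_A\dot C-\dot C\cdot D_AC)$, to which Green's identity applies.

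The choices $T=1$, $T=n_i$, $Y=x_i\p_j-x_j\p_i$ and $\Psi=n_i$ give the Poincar\'e charges $\mathcal E,\mathcal P_i,\mathcal J_{ij},\mathcal G_i$. Their soft terms vanish. Indeed, by \eqref{Xp} these terms are built from divergences of tracefree tensors, which contain no harmonics with $\ell\leq1$.

\section{Multipole expansion of the BMS flux-balance laws}\label{s:mult}

\subsection{The three towers of radiative multipoles}

Any smooth shear has a unique expansion in scalar, transverse vector and transverse tracefree tensor harmonics \cite{harm},
\begin{equation}\label{exp}
C_{AB}=\sum_{\ell\geq2}\Big(D_{\langle A}D_{B\rangle}U+D_{(A}V_{B)}+W_{AB}\Big)_\ell .
\end{equation}
The harmonics of rank $\ell$ are restrictions to the sphere of the harmonic polynomials
\begin{equation}
U=U_L\,x^L,\qquad V_i=V_{i|L}\,x^L,\qquad W_{ij}=W_{ij|L}\,x^L,\qquad L=i_1\cdots i_\ell .
\end{equation}
The coefficients are symmetric in $L$ and in $ij$, totally tracefree, and obey $V_{(i|L)}=0=W_{i(j|L)}$. They are the radiative mass, current and Weyl moments, and they depend on $u$. For $d=3$, $W=0$.

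Write $\Delta f=-e\,f$. The standard eigenvalues and divergences \cite{harm} are
\begin{equation}\label{table}
\begin{array}{c|ccc|ccc}
f&U&D_AU&V_A&D_{\langle A}D_{B\rangle}U&D_{(A}V_{B)}&W_{AB}\\\hline
e&\lambda&\lambda-\nu+1&\lambda-1&\lambda-2\nu&\lambda-\nu-2&\lambda-2\\
D^Af_{AB}&&&&-\frac{\nu-1}{\nu}\mu\,D_BU&-\frac12\mu\,V_B&0
\end{array}
\end{equation}
with $\lambda=\lambda_\ell$ and $\mu=\mu_\ell$. The parameters are taken to be harmonics of rank $k$: $T=T_Kx^K$, $\Psi=\Psi_Kx^K$, and $Y_i=Y_{i|K}x^K$ with the symmetries of $V$.

All our results are expressed through the average of three harmonic polynomials $f,g,h$ of degrees $a,b,c$. In terms of their STF coefficients,
\begin{equation}\label{triple}
\br{f,g,h}\equiv\oint fgh=\frac{a!\,b!\,c!}{\ell_1!\,\ell_2!\,\ell_3!}\;\frac{f_{L_2L_3}\,g_{L_1L_3}\,h_{L_1L_2}}{d(d+2)\cdots(d+a+b+c-2)} .
\end{equation}
Here $\ell_1=\frac12(b+c-a)$, $\ell_2=\frac12(a+c-b)$ and $\ell_3=\frac12(a+b-c)$. The bracket vanishes unless these are non-negative integers. To prove \eqref{triple}, recall that the average of a product of $n_i$'s is the sum over all pairings of indices, divided by the denominator shown. Pairings within one tensor vanish, and the first fraction counts the others.

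Cartesian derivatives of harmonic polynomials are again harmonic. For instance, $\p_iT$ has degree $k-1$ and coefficients $kT_{iK-1}$. Every bracket below is therefore an explicit contraction of multipole moments. For two factors the coefficient in \eqref{triple} becomes
\begin{equation}
c_\ell\equiv\frac{\ell!}{d(d+2)\cdots(d+2\ell-2)} .
\end{equation}
For two multipoles of ranks $\ell,\ell'$ we write $\lambda'=\lambda_{\ell'}$, $\mu'=\mu_{\ell'}$ and
\begin{equation}
\Lambda\equiv\frac{\lambda+\lambda'-\lambda_k}2,\qquad \Lambda_1\equiv\lambda-\Lambda,\qquad \Lambda_2\equiv\lambda'-\Lambda,\qquad \bar\Lambda\equiv\Lambda-\frac\nu2 .
\end{equation}

\paragraph{Soft terms}
In even spacetime dimension, solving \eqref{rec} gives (Appendix~\ref{a:soft})
\begin{equation}\label{soft}
\boxed{\;\cS=2\kappa\sum_{\ell\geq2}\sigma_\ell\,\p_u^{\,2-\nu/2}U,\qquad \cS_A=-\kappa\sum_{\ell\geq2}\sigma_\ell\,\p_u^{\,1-\nu/2}V_A,\qquad\sigma_\ell\equiv\frac{(\ell+\nu)!}{\nu!!\,(\ell-2)!}.\;}
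\end{equation}
Negative powers of $\p_u$ denote primitives, whose constants are the initial values of the $H^{(p)}$. The Weyl moments have no soft term. In odd spacetime dimension, the soft terms involve only the $H^{(p)}$ with integer $p<\nu$, which \eqref{rec} does not couple to the shear. The soft terms then vanish at all times if these coefficients vanish at one time.

\subsection{Supermomentum flux-balance law}

Let $C_I$ run over the individual terms of \eqref{exp}. The hard supermomentum flux is
\begin{equation}\label{Ptot}
[\dot{\mathcal P}_T]_{\rm hard}=-\kappa\sum_{I,J}\cA_T(\dot C_I,\dot C_J).
\end{equation}
We label each term by its multipole, the first of rank $\ell$ and the second of rank $\ell'$. By symmetry, six couplings suffice. They are derived in Appendix~\ref{a:hard}:
\begin{equation}\label{A}
\boxed{\;\begin{aligned}
\cA_T(U,U')&=\Big[\Lambda(\Lambda-\nu+1)-\frac{\lambda\lambda'}\nu\Big]\br{T,U,U'},\\
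\cA_T(U,V')&=-\bar\Lambda\br{\p_iT,U,V'_i},\\
\cA_T(U,W')&=\br{\p_{ij}T,U,W'_{ij}},\\
\cA_T(V,V')&=\tfrac12(\Lambda-\nu-k)\br{T,V_i,V'_i}+\tfrac12\br{\p_{ij}T,V_i,V'_j},\\
\cA_T(V,W')&=-\br{\p_jT,V_i,W'_{ij}},\\
\cA_T(W,W')&=\br{T,W_{ij},W'_{ij}}.
\end{aligned}\;}
\end{equation}

\subsection{Super-angular momentum flux-balance law}

Likewise,
\begin{equation}\label{Jtot}
[\dot{\mathcal J}_Y]_{\rm hard}=\kappa\sum_{I,J}\cB_Y(\dot C_I,C_J).
\end{equation}
With the Cartesian curl $\omega^Y_{ij}=\p_iY_j-\p_jY_i$, Appendix~\ref{a:hard} gives
\begin{equation}\label{B}
\boxed{\;\begin{aligned}
\cB_Y(U,U')&=\Big[\bar\Lambda(\bar\Lambda+\lambda_k-1)-\frac{\mu\mu'}\nu\Big]\br{Y_i,U,\p_iU'},\\
\cB_Y(U,V')&=\tfrac12\big[\Lambda\Lambda_1+\ell(\Lambda+\mu_k)\big]\br{Y_i,U,V'_i}-\tfrac12(\Lambda+\mu_k)\br{Y_i,\p_{ij}U,V'_j},\\
\cB_Y(U,W')&=\big(\Lambda_1-\tfrac\nu2\big)\br{Y_i,\p_jU,W'_{ij}},\\
\cB_Y(V,V')&=\tfrac14(\mu+\mu')\br{Y_i,V_j,\p_iV'_j}+\tfrac14(\mu'-\mu_k)\br{\p_iY_j,V_i,V'_j}\\
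&\quad-\tfrac14(\mu-\mu_k)\br{\p_iY_j,V_j,V'_i},\\
\cB_Y(V,W')&=\big[\Lambda_1-1+\tfrac12(k+1)(\ell+1)\big]\br{Y_i,V_j,W'_{ij}}-\tfrac12\br{\omega^Y_{ai},\omega^V_{aj},W'_{ij}},\\
\cB_Y(W,W')&=\br{Y_a,W_{ij},\p_aW'_{ij}}+\br{\omega^Y_{ia},W_{ij},W'_{aj}}.
\end{aligned}\;}
\end{equation}
The other orderings follow by antisymmetry.

\subsection{Super-center-of-mass flux-balance law}

No new computation is needed here. Each $C_I$ is an eigentensor of $\Delta$, with the eigenvalue $e_I$ listed in \eqref{table}. Equation~\eqref{lawG} therefore reads
\begin{equation}\label{Gtot}
\boxed{\;\dot{\mathcal G}_\Psi-\frac{\lambda_k}{\nu}\,\mathcal P_\Psi=\frac\kappa2\sum_{I,J}(e_I-e_J)\,\cA_\Psi(\dot C_I,C_J).\;}
\end{equation}
The supermomentum couplings thus determine the super-center-of-mass flux for every rank and dimension.

\subsection{Poincar\'e flux-balance laws}

For $k=0$ we have $\ell=\ell'$ and $\Lambda=\lambda$, and \eqref{A} gives the norm of each multipole:
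\begin{equation}\label{E}
\dot{\mathcal E}=-\kappa\sum_{\ell\geq2}c_\ell\Big[\frac{d-2}{d-1}\lambda_\ell\mu_\ell\,\dot U_L\dot U_L+\frac{\mu_\ell}2\dot V_{a|L}\dot V_{a|L}+\dot W_{ab|L}\dot W_{ab|L}\Big].
\end{equation}
For a rotation, $\cD_Y$ is the Lie derivative and acts on each index of each moment. Hence
\begin{align}\label{J}
\dot{\mathcal J}_{ij}=\kappa\sum_{\ell\geq2}c_\ell\Big[&\frac{d-2}{d-1}\,\ell\lambda_\ell\mu_\ell\,\dot U_{iL-1}U_{jL-1}+\frac{\mu_\ell}2\big(\ell\,\dot V_{a|iL-1}V_{a|jL-1}+\dot V_{i|L}V_{j|L}\big)\nonumber\\
&+\ell\,\dot W_{ab|iL-1}W_{ab|jL-1}+2\dot W_{ia|L}W_{ja|L}\Big]-(i\leftrightarrow j).
\end{align}
For $T=n_i$ there are two cases. Within one tower, $\ell'=\ell+1$ and $\Lambda=\ell(\ell+\nu)$. Between adjacent towers, $\ell'=\ell$ and $\bar\Lambda=\mu_\ell$. The couplings \eqref{A} reduce to
\begin{subequations}
\begin{align}
Q^{(1)}_{i}(C,C')&=c_{\ell+1}\Big[\frac{d-2}{d-1}\mu_\ell\mu_{\ell+1}U_LU'_{iL}+\frac{(\ell-1)(\ell+d)}2V_{a|L}V'_{a|iL}+W_{ab|L}W'_{ab|iL}\Big],\\
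Q^{(2)}_{i}(C,C')&=-c_\ell\,\mu_\ell\,U_LV'_{i|L},\\
Q^{(3)}_{i}(C,C')&=-c_\ell\,V_{a|L}W'_{ia|L}.
\end{align}
\end{subequations}
The corresponding eigenvalue differences $e'-e$ are $2\ell+d-1$, $d-3$ and $d-1$. We obtain
\begin{equation}\label{PG}
\boxed{\;\begin{aligned}
\dot{\mathcal P}_i&=-2\kappa\sum_{\ell\geq2}\big[Q^{(1)}_i+Q^{(2)}_i+Q^{(3)}_i\big](\dot C,\dot C),\\
\dot{\mathcal G}_i-\mathcal P_i&=-\frac\kappa2\sum_{\ell\geq2}\Big\{\big[(2\ell+d-1)Q^{(1)}_i+(d-3)Q^{(2)}_i+(d-1)Q^{(3)}_i\big](\dot C,C)-(C\leftrightarrow\dot C)\Big\}.
\end{aligned}\;}
\end{equation}
Mass-current terms are absent from the four-dimensional center-of-mass flux \cite{COS} because the two towers have the same Laplacian spectrum when $d=3$. This happens in no other dimension. For $d>3$, even a wave containing only $\ell=2$ can have $\dot{\mathcal G}_i\neq\mathcal P_i$.

\paragraph{Post-Newtonian analysis}
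For a source with velocities $v\ll1$, the mass quadrupole $U_{ij}$ dominates and all other moments carry at least one more power of $v$. By \eqref{triple}, its self-coupling feeds only the supermomenta with $k=0,2,4$ and the super-angular momenta with $k=1,3$. It drops out of \eqref{Gtot}. In every dimension, the proper BMS fluxes of the same order as the energy and angular momentum fluxes are therefore
\begin{subequations}\label{lead}
\begin{align}
[\dot{\mathcal P}_T]_{\rm hard}&\simeq\frac{16\kappa\,(d+1)}{(d-1)(d+2)(d+4)}\,T_{ij}\dot U_{ia}\dot U_{ja}&&(k=2),\\
[\dot{\mathcal P}_T]_{\rm hard}&\simeq-\frac{96\kappa\,(d-2)}{d(d-1)(d+2)(d+4)(d+6)}\,T_{ijab}\dot U_{ij}\dot U_{ab}&&(k=4),\\
[\dot{\mathcal J}_Y]_{\rm hard}&\simeq-\frac{48\kappa\,d}{(d-1)(d+2)(d+4)}\,Y_{i|abc}\dot U_{ab}U_{ic}&&(k=3).
\end{align}
\end{subequations}

\subsection{Four dimensions}\label{s:four}

For $d=3$ we write $V=\nabla\tilde V\times n$ and $Y=\nabla\Phi\times n$. The moments $\bU_L,\bV_L$ of \cite{COS} are given by
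\begin{equation}
U=\frac{4G}{\ell!\,\ell(\ell-1)}\,\bU_Lx^L,\qquad \tilde V=\frac{8G}{(\ell+1)!\,(\ell-1)}\,\bV_Lx^L .
\end{equation}
The shear of $V$ is the dual of $D_{\langle A}D_{B\rangle}\tilde V$. Duality is an isometry that commutes with $\cD_Y$, so the current-current couplings equal the mass-mass ones with $U\to\tilde V$. For the mixed coupling, Appendix~\ref{a:hard} gives
\begin{equation}\label{mixed}
\cB_Y(U,V')=\tfrac12\Big[\Lambda\Lambda_1\Lambda_2+(\Lambda+\mu_k)(\Lambda\Lambda_1+\Lambda\Lambda_2+\Lambda_1\Lambda_2)\Big]\big\langle\Phi,U,\tilde V'\big\rangle .
\end{equation}

With this dictionary, \eqref{E}--\eqref{PG} become the Poincar\'e laws of \cite{COS}. We now set $G=1$ and follow their normalization of $\Phi$ and $\Psi$, which includes a factor $1/k$. Equations~\eqref{lead} then reproduce their coefficients $\frac4{35}$, $-\frac2{315}$ and $-\frac6{35}$. For the next super-Lorentz fluxes we find, at leading order,
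\begin{subequations}
\begin{align}
[\dot{\mathcal J}_{ij}]_{\rm hard}&\simeq\tfrac1{21}\epsilon_{pq\langle i}\big(\dot\bU_{j\rangle pm}\bU_{qm}+\bU_{j\rangle qm}\dot\bU_{pm}\big)+\tfrac{24}{35}\big(\dot\bU_{m\langle i}\bV_{j\rangle m}-\bU_{m\langle i}\dot\bV_{j\rangle m}\big),\\
[\dot{\mathcal J}_{ijkl}]_{\rm hard}&\simeq-\tfrac1{35}\epsilon_{pq\langle i}\big(\dot\bU_{|p|l}\bU_{jk\rangle q}+\dot\bU_{|p|jl}\bU_{k\rangle q}\big)-\tfrac4{63}\big(\dot\bU_{\langle ij}\bV_{kl\rangle}-\bU_{\langle ij}\dot\bV_{kl\rangle}\big),\\
[\dot{\mathcal G}_{ijk}]_{\rm hard}&\simeq-\tfrac1{63}\big(\dot\bU_{m\langle ij}\bU_{k\rangle m}-\dot\bU_{m\langle i}\bU_{jk\rangle m}\big).
\end{align}
\end{subequations}
These differ in three ways from the expressions printed in Sections 4.4 and 4.5 of \cite{COS}.
\begin{enumerate}
\item Their mixed terms contain a total time derivative. For example, they have $\frac{202}{315}\dot\bU\bV-\frac{230}{315}\bU\dot\bV$ at rank two. This is incompatible with the antisymmetry of $\cB_Y$. The antisymmetric parts agree with ours.
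\item They have $\frac{29}{630}$ and $-\frac{11}{378}$ in place of $\frac1{21}$ and $-\frac1{35}$.
\item Their octupole super-center-of-mass flux has the opposite sign. Ours follows from the same formula \eqref{Gtot} that reproduces their center-of-mass law at $k=1$.
\end{enumerate}

The second point can be checked without STF tensors. Let $x=\cos\theta$ and $Y=x\,\p_\varphi$. On modes of helicity two and azimuthal number two, $\cD_Y$ is multiplication by $i(x^2+2x-1)$. The modes with $\ell=2,3$ are $(1+x)^2$ and $(1+x)^2(3x-2)$. Between them, $x^2+2x-1$ and $x$ have the integrals $\frac{32}7$ and $\frac{32}{21}$ over $[-1,1]$, whose ratio is $3$. The square brackets in the first lines of \eqref{B} and \eqref{A} equal $30$ and $20$, and predict $2\cdot30/20=3$. The value $\frac{29}{630}$ would give $2.9$.

The four-dimensional fluxes are also available in spherical harmonics \cite{Nichols}. What is new for $d=3$ is thus their closed STF form and these corrections.

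\section{Application to binary systems}\label{s:bin}

\subsection{Recoil at leading order}

At leading post-Newtonian order the shear is given by the wave-zone retarded solution (see, e.g., \cite{CDL,Chu}),
\begin{equation}
C_{ij}=\mathcal N\,\p_u^{(d-3)/2}\Big[\int d^dx\,T_{ij}(u+n\cdot x,x)\Big]^{\rm TT},\qquad\mathcal N=\frac{8\pi G}{(2\pi)^{\nu/2}} .
\end{equation}
Here $T_{ij}$ includes the Newtonian stresses. For even $d$ the derivative is the causal fractional one, which multiplies $e^{i\Omega u}$ by $(i\Omega)^{(d-3)/2}$. Let $I_L$ be the STF part of $\int\rho\,x_L$, and $J_{a|bc}$ the tracefree part of $\int\rho\,(v_ax_bx_c-x_av_{(b}x_{c)})$. Up to traces, the conservation laws give $\int T_{ij}=\frac12\ddot I_{ij}$ and $\int T_{ij}x_k=\frac16\ddot I_{ijk}+\frac43\dot J_{(i|j)k}$. Therefore
\begin{equation}\label{dict}
U_{ij}=\frac{\mathcal N}4\,\mathsf I_{ij},\qquad U_{ijk}=\frac{\mathcal N}{36}\,\mathsf I_{ijk},\qquad V_{a|bc}=\frac{2\mathcal N}3\,\mathsf J_{a|bc},
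\end{equation}
where $\mathsf I_{ij}=\p_u^{(d+1)/2}I_{ij}$, $\mathsf I_{ijk}=\p_u^{(d+3)/2}I_{ijk}$ and $\mathsf J=\p_u^{(d+1)/2}J$.

Set $G_d\equiv\kappa\mathcal N^2=GA_\nu/(2\pi)^{d-2}$. Equation~\eqref{E} gives the known quadrupole formula \cite{CDL},
\begin{equation}
\dot{\mathcal E}=-G_d\,\frac{(d-2)(d+1)}{4(d-1)(d+2)}\,\dot{\mathsf I}_{ij}\dot{\mathsf I}_{ij},
\end{equation}
while \eqref{PG} gives
\begin{align}
\dot{\mathcal P}_i&=-G_d\,\frac{d+1}{6d}\Big[\frac{d-2}{(d-1)(d+4)}\,\dot{\mathsf I}_{jk}\dot{\mathsf I}_{ijk}-\frac4{d+2}\,\dot{\mathsf I}_{jk}\dot{\mathsf J}_{i|jk}\Big],\label{Plo}\\
\dot{\mathcal G}_i-\mathcal P_i&=-G_d\,\frac{d+1}{24d}\Big[\frac{(d-2)(d+3)}{(d-1)(d+4)}\big(\dot{\mathsf I}_{jk}\mathsf I_{ijk}-\mathsf I_{jk}\dot{\mathsf I}_{ijk}\big)-\frac{4(d-3)}{d+2}\big(\dot{\mathsf I}_{jk}\mathsf J_{i|jk}-\mathsf I_{jk}\dot{\mathsf J}_{i|jk}\big)\Big].
\end{align}
The term proportional to $d-3$ thus enters at leading order.

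Consider masses $m_1,m_2$ on a circular orbit of angular frequency $\Omega$. Write $x_1-x_2=R\hat x=R(e+\bar e)$, where $e=\frac12(\hat x-i\hat v)$ is null, $e\cdot\bar e=\frac12$ and $\dot e=i\Omega e$. The oscillating part of $I_{jk}$ is proportional to $\bar e_j\bar e_k+{\rm c.c.}$, and
\begin{equation}
\hat x_{\langle ijk\rangle}\bar e_j\bar e_k=\frac14e_i+\frac{d-2}{4(d+2)}\bar e_i,\qquad \big(\hat v_i\hat x_j\hat x_k-\hat x_i\hat v_{(j}\hat x_{k)}\big)^{\rm TF}\bar e_j\bar e_k=-\frac{i(d-2)}{2(d-1)}\bar e_i .
\end{equation}
The three terms come from the harmonics $3\Omega$, $\Omega$ and $\Omega$. Each is paired with the harmonic $-2\Omega$ of the quadrupole, so the phases of the fractional derivatives cancel. With $s=(d+3)/2$ and $Z=m_1^2m_2^2(m_1-m_2)R^5\Omega^{d+4}/(m_1+m_2)^3$, we get
\begin{equation}
\dot{\mathsf I}_{jk}\dot{\mathsf I}_{ijk}=-\frac Z4\Big[3\cdot6^s-2^s\,\frac{d-2}{d+2}\Big]\hat v_i,\qquad \dot{\mathsf I}_{jk}\dot{\mathsf J}_{i|jk}=-\frac Z2\,2^s\,\frac{d-2}{d-1}\,\hat v_i .
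\end{equation}
Substitution in \eqref{Plo} yields
\begin{equation}
\boxed{\;\dot{\mathcal P}_i=G_d\,\frac{(d+1)(d-2)}{8d(d-1)(d+4)}\Big[6^{(d+3)/2}-2^{(d+3)/2}\,\frac{3d+10}{d+2}\Big]Z\,\hat v_i .\;}
\end{equation}
For $d=3$ the coefficient of $Z\hat v_i$ is $\frac{464}{105}G$, which is Fitchett's result \cite{Fitchett}.

\subsection{Charges of the asymptotic states and global laws}

Take a Myers--Perry black hole \cite{MP} of mass $M$, unit velocity vector $t$ and spin two-form $\Sigma$, whose center passes through the event $z$. For a field point $x$, let $\tau$ be the retarded proper time, $\rho$ the retarded distance and $l=(x-z-\tau t)/\rho$. The Kerr--Schild form of the metric is
\begin{equation}\label{KS}
g=\eta+\frac1{2\kappa\rho^{\nu-1}}\Big[\frac M\nu\,d\tau^2-d\tau\,\Sigma(l,dl)\Big]+O(\rho^{-\nu-1}).
\end{equation}
The remainder refers to Cartesian components and is stationary in the rest frame.

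Let $q=(1,n_i)$ and $w=-t\cdot q$. At fixed $u$, the condition $l^2=0$ gives
\begin{equation}
\rho=wr+O(1),\qquad \tau=\frac{u+q\cdot z}w+O(r^{-1}),\qquad l=\frac qw+O(r^{-1}).
\end{equation}
Hence $\p_r\tau$ and $\p_rl$ are $O(r^{-2})$. The Bondi gauge conditions are then violated only by Cartesian terms of order $r^{-\nu-1}$, whose leading coefficients do not depend on $u$. They are restored by a coordinate shift of order $r^{-\nu}$ with the same property, which changes the metric at order $r^{-\nu-1}$. So $H=O(r^{-\nu-1})$, and the aspects can be read from the $uu$ and $uA$ components of \eqref{KS}:
\begin{equation}\label{MPch}
\boxed{\;m=\frac M{w^d},\qquad N_A=\frac d\nu\,\frac M{w^{d-1}}\,\p_A\Big(\frac{u+q\cdot z}w\Big)-\frac d2\,\frac{\Sigma(q,\p_Aq)}{w^{d+1}} .\;}
\end{equation}
For $d=3$ this is the Kerr result of \cite{COS}, with the supertranslation restricted to a translation. Note that $\bar N_A\equiv N_A-\frac u\nu\p_Am$ is constant in $u$.

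Now consider a merger in even spacetime dimension $d+1\geq6$. We \emph{assume} that, as $u\to\pm\infty$, the $H^{(p)}$ with $p<\nu$ tend to zero, and that $m$ and $\bar N_A$ tend to the sums of their values \eqref{MPch} over the black holes present. This is natural, since the interaction energy times the separation $R$ falls off as $R^{3-d}$, but we do not prove it. Integrating \eqref{evol} gives
\begin{equation}
\big[m\big]_{-\infty}^{+\infty}=\int du\,\big(\cS-\kappa\,\dot C\cdot\dot C\big),\qquad \big[\bar N_A\big]_{-\infty}^{+\infty}=\int du\,\Big(\cS_A+\kappa\,\mathcal H_A-\frac u\nu\,\p_A\big(\cS-\kappa\,\dot C\cdot\dot C\big)\Big).
\end{equation}
The left-hand sides are fixed by the masses, velocities, spins and positions. Each harmonic of the right-hand sides is given in terms of the waveform in Section~\ref{s:mult}. The integrated soft terms play the role of the displacement, spin and center-of-mass memories.

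This provides a check of \eqref{soft}. For even $\nu$ one has $\kappa\mathcal N=1/[2(\nu-1)!!]$. By \eqref{dict}, the quadrupolar part of $\int\cS\,du$ is then $\frac14d(d+1)[\ddot I_{ij}]n_in_j$. For slow free bodies it is the jump of $\frac12d(d+1)\sum Mv_{\langle i}v_{j\rangle}n_in_j$, which is indeed the leading quadrupole of $\sum Mw^{-d}$.

\section{Conclusion}\label{s:ccl}

We have expanded all Poincar\'e and BMS flux-balance laws in radiative multipoles, for every $d\geq3$. Twelve couplings, \eqref{A} and \eqref{B}, describe all hard fluxes, because the super-center-of-mass flux follows from the supermomentum couplings through \eqref{Gtot}. The expansion relies only on the vacuum equations and the fall-off conditions of Section~\ref{s:bondi}. The four-dimensional results of \cite{COS} are recovered, with the corrections listed in Section~\ref{s:four}.

Two directions remain open. First, the evanescent term in \eqref{PG} could leave a finite remainder when it multiplies a pole in dimensional regularization. Deciding this requires the nonlinear relation between source and radiative moments in $d$ dimensions. Second, we have stated the global laws only in even dimensions. In odd dimensions the local laws hold as they stand, but the time integral need not commute with the large-$r$ expansion \cite{RX}, and the final state requires a separate analysis.

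\appendix

\section{Evolution of the Bondi aspects}\label{a:evol}

We use the momentum constraint on the timelike surfaces of constant $r$, in the manner of Brown and York \cite{BY}. Their lapse is $\alpha=e^\beta\sqrt F$ and their spatial metric is $g_{AB}=r^2h_{AB}$, with derivative $\nabla$. Let $\p_0=\p_u+\mathcal L_X$ and $t=\alpha^{-1}(\p_u+X^A\p_A)$. The unit normal is $(F/\alpha)\p_r-t$. Using $\det h=\det\gamma$, the extrinsic curvature has components
\begin{subequations}
\begin{align}
\alpha\,\cK^B{}_A&=\frac Fr\,\delta^B_A+\frac12h^{BC}(F\p_r-\p_0)h_{CA},\qquad \alpha\,\theta\equiv\alpha\,\cK^A{}_A=\frac{\nu F}r-D\cdot X,\\
j_A&\equiv\cK(t,\p_A)=-\tfrac12\p_A\ln F-\Pi_A,\qquad \Pi_A\equiv\tfrac12e^{-2\beta}r^2h_{AB}\,\p_rX^B,
\end{align}
and its full trace is given by
\begin{equation}
\alpha\,\cK=\alpha\,\theta+\tfrac12\p_rF+F\p_r\beta+\tfrac12\p_0\ln F-\p_0\beta .
\end{equation}
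\end{subequations}
In vacuum, the extrinsic curvature minus its trace times the induced metric is conserved. With $\pi_{AB}=\cK_{AB}-\cK g_{AB}$, the time and space components of this statement are
\begin{subequations}
\begin{align}
(\p_0+D\cdot X)\theta+\tfrac12\pi^{AB}\p_0g_{AB}&=\alpha^{-1}\nabla_A(\alpha^2j^A),\label{cE}\\
(\p_0+D\cdot X)j_A&=\nabla_B(\alpha\,\pi^B{}_A)+\theta\,\p_A\alpha .\label{cM}
\end{align}
\end{subequations}

Multiply \eqref{cE} by $\alpha$ and drop terms that are $o(r^{-\nu})$. The only nonlinear term left comes from $\cK^{AB}\p_0g_{AB}$, and
\begin{equation}
\p_u\Big(\frac{\nu F}{2r}-D\cdot X\Big)=\frac14\dot H\cdot\dot H-\frac{\Delta F+\p_r(r^2D\cdot X)}{2r^2}+o(r^{-\nu}).
\end{equation}
The coefficient of $r^{-\nu}$, simplified with \eqref{radial}, is the first equation of \eqref{evol}.

In \eqref{cM}, the terms $\p_A\p_0\ln F$ cancel exactly, and so do the terms $(D\cdot X)\p_A\ln F$. Apart from $\dot\Pi_A$ and $\p_A\dot\beta$, the only nonlinear contribution of order $r^{-\nu}$ comes from $\nabla_B(h^{-1}\dot h)^B{}_A$. We have $h^{-1}\dot h=\dot H-\frac12[H,\dot H]+O(H^3)$. Also, for a symmetric tensor $E^{BC}$ whose indices are moved with $h$, $\nabla_BE^B{}_A=D_BE^B{}_A-\frac12E^{BC}D_Ah_{BC}$. Therefore
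\begin{equation}
\nabla_B(h^{-1}\dot h)^B{}_A=D^B\dot H_{AB}+\tfrac12\mathcal H_A(\dot H,H)-\tfrac18\p_u\p_A(H\cdot H)+O(H^3),
\end{equation}
and \eqref{cM} becomes
\begin{multline}
\p_u\Big[\Pi_A+\p_A\beta-\tfrac12D^BH_{AB}+\tfrac1{16}\p_A(H\cdot H)\Big]=\tfrac14\mathcal H_A(\dot H,H)-\tfrac12D^B\big(\p_rH_{AB}-2D_{(A}X_{B)}\big)\\
+\p_A\Big[\frac{\nu-2}{2r}F+\tfrac12\p_rF-D\cdot X\Big]+o(r^{-\nu}).
\end{multline}
Take the coefficient of $r^{-\nu}$. By \eqref{Xp}, that of $\Pi_A$ is $-\frac d2X^{(\nu)}_A+\frac12C_{AB}D_CC^{BC}$, so the bracket on the left gives $N_A/4\kappa$. On the right we use
\begin{equation}
(\nu-1)D^BH^{(\nu-1)}_{AB}=-\nu X^{(\nu-1)}_A,\qquad 2D^BD_{(A}X_{B)}=(\Delta+\nu-1)X_A+D_AD\cdot X .
\end{equation}
The linear terms add up to $\cS_A/4\kappa-\frac12\p_AF^{(\nu-1)}$. This gives the second equation of \eqref{evol}.

\section{Multipole decomposition of the hard fluxes}\label{a:hard}

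We use two rules. First, let $f,g,h$ be eigentensors of $\Delta$, contracted in any fixed way. Applying Green's identity to $\Delta(fg)$ gives
\begin{equation}\label{rule}
\oint h\,D^Cf\,D_Cg=\tfrac12(e_f+e_g-e_h)\oint hfg .
\end{equation}
Second, a derivative along a divergence-free field can be integrated by parts without extra terms.

To pass to Cartesian form, note that in contraction with tangent tensors one may replace $D_AD_BU$ by $\p_{ij}U-\ell U\delta_{ij}$, and first derivatives by Cartesian ones. The radial component of the curl is $n_a\omega^Y_{ai}=(k+1)Y_i$.

The $WW$ entries of \eqref{A} and \eqref{B} are the definitions. In all other entries the first shear is $C_{AB}=D_{\langle A}Z_{B\rangle}$, with $Z=DU$ or $Z=V$.

\paragraph{Supermomentum}
One integration by parts gives
\begin{equation}
\cA_T(C,C')=-\oint\big(T\,Z^BD^AC'_{AB}+C'^{AB}Z_B\,D_AT\big).
\end{equation}
For $C'=W'$ this gives the $VW$ entry and, after one more integration, the $UW$ entry.

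For $UU$, set $I=\oint TUU'$. Rule~\eqref{rule} gives
\begin{equation}\label{hess}
\oint T\,DU\cdot DU'=\Lambda I,\qquad\oint U'\,DT\cdot DU=\Lambda_1I,\qquad\oint D^AT\,D^BU\,D_AD_BU'=\Lambda\Lambda_2I .
\end{equation}
The coefficient of $I$ is thus $\frac{\nu-1}\nu\mu'\Lambda-\Lambda\Lambda_2-\frac{\lambda'}\nu\Lambda_1=\Lambda(\Lambda-\nu+1)-\lambda\lambda'/\nu$.

For $UV$, set $I=\oint U\,V'\cdot DT=-\oint T\,V'\cdot DU$. Rule~\eqref{rule} gives
\begin{equation}
\oint D^AT\,D^BU\,(D_AV'_B+D_BV'_A)=(\lambda-\lambda_k)I .
\end{equation}
The coefficient of $I$ is $-\frac12(\mu'+\lambda-\lambda_k)=-\bar\Lambda$.

For $VV$, we have
\begin{equation}
\oint D^AT\,V^BD_AV'_B=\Lambda_2\oint T\,V\cdot V',\qquad\oint D^AT\,V^BD_BV'_A=-\oint V^AV'^BD_AD_BT .
\end{equation}
Hence $\cA_T=\frac12(\mu'-\Lambda_2)\oint T\,V\cdot V'+\frac12\oint V^AV'^BD_AD_BT$, where $\mu'-\Lambda_2=\Lambda-\nu$. This completes \eqref{A}.

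\paragraph{Super-angular momentum}
Use $[D_C,D_A]Z_B=\gamma_{BC}Z_A-\gamma_{AB}Z_C$ and $D_{(C}Z_{B)}=D_CZ_B-\frac12\omega^Z_{CB}$. They give
\begin{equation}
\cD_Y\,D_{\langle A}Z_{B\rangle}=\Big[D_A(Y^CD_CZ_B)+Y_AZ_B-D^CY_A\,D_CZ_B+\tfrac12\omega^{Y\,C}{}_A\,\omega^Z_{CB}\Big]^{\rm STF}.
\end{equation}
By antisymmetry and \eqref{rule},
\begin{equation}\label{master}
\cB_Y(C,C')=\oint\Big[(D_AC'^{AB})\,Y^CD_CZ_B+b\,C'^{AB}Y_AZ_B-\tfrac12C'^{AB}\omega^{Y\,C}{}_A\,\omega^Z_{CB}\Big],
\end{equation}
where $b=\frac12(e_Y+e_Z-e_{C'})-1$. For $C'=W'$ the first term vanishes. We have $b=\Lambda_1-\frac\nu2$ if $Z=DU$, and $b=\Lambda_1-1$ if $Z=V$. This gives the $UW$ and $VW$ entries.

For $UU$, $b=\mu-\bar\Lambda+\nu-1$. With $I=\oint U\,Y\cdot DU'$, the two rules give
\begin{equation}
\oint Y^AD^BU'\,D_AD_BU=-(\bar\Lambda+1)I,\qquad\oint C'^{AB}Y_AD_BU=\Big(\bar\Lambda-\frac{\mu'}\nu\Big)I .
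\end{equation}
The coefficient of $I$ in \eqref{master} is $\frac{\nu-1}\nu\mu'(\bar\Lambda+1)+b(\bar\Lambda-\mu'/\nu)$. Since $\mu+\mu'=2\bar\Lambda+\mu_k$, it equals $\bar\Lambda(\bar\Lambda+\lambda_k-1)-\mu\mu'/\nu$.

For $UV$, $b=\Lambda_1$. Set $I=\oint U\,Y\cdot V'$ and $I'=\oint Y^AV'^BD_AD_BU$. The first term of \eqref{master} is $-\frac12\mu'I'$, and $\oint C'^{AB}Y_AD_BU=\frac12(\Lambda I-I')$. Since $\mu'+\Lambda_1=\Lambda+\mu_k$,
\begin{equation}
\cB_Y(U,V')=\tfrac12\Lambda\Lambda_1\,I-\tfrac12(\Lambda+\mu_k)\,I' .
\end{equation}
For $d=3$, we use $\epsilon^{AC}\epsilon^{BD}=\gamma^{AB}\gamma^{CD}-\gamma^{AD}\gamma^{BC}$ and \eqref{hess}. They give $I=\Lambda_2\langle\Phi,U,\tilde V'\rangle$ and $I'=-(\lambda\Lambda_2+\Lambda\Lambda_1)\langle\Phi,U,\tilde V'\rangle$, which proves \eqref{mixed}.

For $VV$ we argue as in the Koszul formula. Write $C_V=\frac12\mathcal L_V\gamma$ for any divergence-free $V$. Then
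\begin{equation}
\oint C_V\cdot\mathcal L_YC_{V'}=\cB_Y(V,V')+2\oint{\rm tr}\,(C_YC_VC_{V'}),
\end{equation}
and the last term is totally symmetric in $Y,V,V'$. Contract the identity $\mathcal L_YC_{V'}-\mathcal L_{V'}C_Y=C_{[Y,V']}$ with $C_V$. This gives
\begin{equation}
\cB_Y(V,V')+\cB_{V'}(Y,V)=\tfrac12\mu\oint V\cdot[Y,V'] .
\end{equation}
This equation and its two cyclic permutations determine the three unknowns. In particular,
\begin{equation}
\cB_Y(V,V')=\tfrac14\oint\Big(\mu\,V\cdot[Y,V']+\mu'\,V'\cdot[V,Y]+\mu_k\,Y\cdot[V,V']\Big).
\end{equation}
Expanding the commutators and integrating by parts gives the remaining entry of \eqref{B}.

\section{Multipole decomposition of the soft terms}\label{a:soft}

Insert \eqref{Xp} and \eqref{table} in \eqref{rec}. On a harmonic of rank $\ell$, the recursion factorizes:
\begin{equation}
\dot H^{(p+1)}=\frac{(\ell+p)(\ell+\nu-1-p)}{(2p+2-\nu)(p+1)(\nu-p)}\,H^{(p)}\times\begin{cases}(p-1)(\nu-2-p)&\text{(mass type)},\\ p\,(\nu-1-p)&\text{(current type)}.\end{cases}
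\end{equation}
For even $\nu$ the products starting at $p=\nu/2$ telescope:
\begin{subequations}
\begin{align}
\p_u^{\,\nu/2-2}H^{(\nu-2)}&=\frac{2\,(\ell+\nu-3)!}{(\nu-3)\,(\nu-2)!!\,(\ell+1)!}\;C&&\text{(mass type, $\nu\geq4$)},\\
\p_u^{\,\nu/2-1}H^{(\nu-1)}&=\frac{(\ell+\nu-2)!}{(\nu-1)\,(\nu-2)!!\,\ell!}\;C&&\text{(current type, $\nu\geq2$)}.
\end{align}
\end{subequations}
We substitute these in \eqref{softdef}, using \eqref{divX} and
\begin{gather}
D^AD^B\,D_{\langle A}D_{B\rangle}U=\frac{\nu-1}\nu\lambda\mu\,U,\qquad(\Delta-1)V_A=-\lambda V_A,\\
\lambda+\nu-2=(\ell+1)(\ell+\nu-2).
\end{gather}
The result is \eqref{soft}. For $\nu=2$, the scalar term is directly $\cS=2\kappa D^AD^B\dot C_{AB}$, in agreement with the same formula.

For odd $\nu$, the lowest integer order is $p=(\nu+1)/2$, and \eqref{rec} gives $\dot H^{((\nu+1)/2)}=0$. By induction, the integer orders $p<\nu$ vanish at all times if they vanish initially.

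\begin{thebibliography}{99}\small

\bibitem{BMS} H.~Bondi, M.~G.~J.~van der Burg and A.~W.~K.~Metzner, Proc.\ Roy.\ Soc.\ Lond.\ A {\bf 269} (1962) 21; R.~K.~Sachs, ibid.\ {\bf 270} (1962) 103.

\bibitem{Thorne} K.~S.~Thorne, Rev.\ Mod.\ Phys.\ {\bf 52} (1980) 299.

\bibitem{Nichols} D.~A.~Nichols, arXiv:1702.03300 and arXiv:1807.08767.

\bibitem{BF} L.~Blanchet and G.~Faye, arXiv:1811.08966.

\bibitem{COS} G.~Comp\`ere, R.~Oliveri and A.~Seraj, \emph{The Poincar\'e and BMS flux-balance laws with application to binary systems}, arXiv:1912.03164.

\bibitem{BCFOS} L.~Blanchet, G.~Comp\`ere, G.~Faye, R.~Oliveri and A.~Seraj, arXiv:2303.07732.

\bibitem{SGN} S.~Siddhant, A.~M.~Grant and D.~A.~Nichols, arXiv:2608.23739.

\bibitem{HFB} Q.~Henry, G.~Faye and L.~Blanchet, arXiv:2105.10876.

\bibitem{ALY} L.~Amalberti, F.~Larrouturou and Z.~Yang, arXiv:2312.02868.

\bibitem{BFST} L.~Blanchet, G.~Faye, E.~Seraille and D.~Trestini, arXiv:2601.06743.

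\bibitem{energy} E.~Berti, M.~Cavagli\`a and L.~Gualtieri, arXiv:hep-th/0309203; O.~Birnholtz and S.~Hadar, arXiv:1501.06524.

\bibitem{Chu} Y.-Z.~Chu, arXiv:2107.14744.

\bibitem{BCK} E.~Berti, V.~Cardoso and B.~Kipapa, arXiv:1010.3874.

\bibitem{TSK} K.~Tanabe, T.~Shiromizu and S.~Kinoshita, \emph{Angular momentum at null infinity in higher dimensions}, arXiv:1203.0452. See also arXiv:1104.0303.

\bibitem{higherBMS} D.~Kapec, V.~Lysov, S.~Pasterski and A.~Strominger, arXiv:1502.07644; M.~Pate, A.-M.~Raclariu and A.~Strominger, arXiv:1712.01204; G.~Satishchandran and R.~M.~Wald, arXiv:1901.05942; F.~Capone, arXiv:2108.01203; C.~Chowdhury, R.~Mishra and S.~G.~Prabhu, arXiv:2201.07813; F.~Capone, P.~Mitra, A.~Poole and B.~Tomova, arXiv:2304.09330.

\bibitem{harm} M.~A.~Rubin and C.~R.~Ord\'o\~nez, J.\ Math.\ Phys.\ {\bf 25} (1984) 2888; H.~Kodama, A.~Ishibashi and O.~Seto, arXiv:hep-th/0004160.

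\bibitem{CDL} V.~Cardoso, O.~J.~C.~Dias and J.~P.~S.~Lemos, arXiv:hep-th/0212168.

\bibitem{Fitchett} M.~J.~Fitchett, Mon.\ Not.\ Roy.\ Astron.\ Soc.\ {\bf 203} (1983) 1049.

\bibitem{MP} R.~C.~Myers and M.~J.~Perry, Annals Phys.\ {\bf 172} (1986) 304.

\bibitem{RX} A.-M.~Raclariu and B.~Xiong, arXiv:2610.35283.

\bibitem{BY} J.~D.~Brown and J.~W.~York, Phys.\ Rev.\ D {\bf 47} (1993) 1407.

\end{thebibliography}
\end{document}
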